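\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Subquadratic and optimal diameter bounds]{Subquadratic and optimal diameter bounds\\ for finite simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every nonabelian finite simple Lie algebra $\g$ has diameter $O((\log\abs{\g})^{5/3})$ for every generating set. The previous exponent was about $3.11$, and no exponent below $2$ is possible in Babai's conjecture for groups. When the dimension of $\g$ over its centroid is bounded, we obtain the optimal bound $O(\log\abs{\g})$ for all generating sets and over all finite fields. For Lie algebras of a fixed classical type, such a bound was previously known for random generators.
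\end{abstract}

\maketitle

\section{Introduction}

\subsection{The exponent in Babai's conjecture}

Babai's conjecture \cite{BS} asserts that the connected Cayley graphs of a nonabelian finite simple group $G$ have diameter $O((\log\abs{G})^D)$ for an absolute constant $D$. One cannot take $D<2$, since $\mathrm{Alt}(n)$ has Cayley graphs with diameter of order $n^2$.

For groups of Lie type of bounded rank, polylogarithmic bounds follow from product theorems \cite{Helfgott,BGT,PS}, and the correct exponent is expected to be $1$. This would follow from the conjecture that all connected Cayley graphs of these groups are expanders \cite{Breuillard}. Expansion is known for random generators \cite{BGGT}. Over prime fields, it is also known for all generators once a set of primes of density zero is excluded \cite{BB}.

\subsection{The exponent for Lie algebras}

Let $\g$ be a finite Lie algebra over $\F_p$ with generating set $A$. Put $A^1=A\cup\{0\}$ and
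\[
A^k=\bigcup_{0<j<k}\{\,x+y,\ [x,y]\mid x\in A^j,\ y\in A^{k-j}\,\}\qquad(k\ge2).
\]
Thus $A^k$ consists of the values of formulas with $k$ inputs from $A\cup\{0\}$, built from sums and brackets. We write $\diam(\g,A)$ for the smallest $k$ with $A^k=\g$. There are at most $(8\abs{A}+8)^k$ such formulas, so
\begin{equation}\label{eq:lower}
\diam(\g,A)\ge \frac{\log\abs{\g}}{\log(8\abs{A}+8)}.
\end{equation}

Dona \cite{Dona} proved a polylogarithmic upper bound for split classical Lie algebras of fixed type. Barbieri, Jezernik and Mi\v{s}\v{c}i\v{c} \cite{BJM} then established the Lie analogue of Babai's conjecture in full, with any exponent $D>\log2/\log(5/4)\approx3.11$. They fill a line using the sum-product theorem and move it into $\dim\g$ independent directions, one at a time. The second step costs about $(\dim\g)^2$, and they point out that this prevents their method from going below $D=2$. They nevertheless suggest that $D=1$ may be the truth.

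The bound $O(\log\abs{\g})$ was proved for random generators of $\mathfrak{sl}_2(\F_p)$ in \cite{JM}. In \cite{BJM} it was extended to random generators of $\F_p$-forms of any fixed classical type, with a set of primes of small density excluded in the non-split case.

\subsection{Contributions}

We pass below the exponent $2$ in general, and we prove that $D=1$ holds in bounded rank. Neither proof uses a sum-product theorem or the classification of simple Lie algebras in positive characteristic.

\subsubsection{Subquadratic diameter of all simple Lie algebras}

The first result only requires $\g$ to be \emph{perfect}, meaning that $[\g,\g]=\g$.

\begin{theorem}\label{thm:general}
There is an absolute constant $C$ with the following property. Let $\g$ be a perfect Lie algebra of finite dimension $d\ge1$ over $\F_p$, and let $J=\lceil\log_2p\rceil$. Then every generating set $A$ of $\g$ satisfies
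\[
\diam(\g,A)\le C\,d\,\bigl(d^{2/3}+J\log(2J)\bigr).
\]
In particular, for every nonabelian finite simple Lie algebra $\g$,
\[
\diam(\g,A)=O\bigl((\log\abs{\g})^{5/3}\bigr).
\]
\end{theorem}

Simple Lie algebras therefore satisfy a form of Babai's conjecture that is false for simple groups.

The difficulty is that a basis of $\g$ may require about $d$ Lie monomials of degree about $d$. We let many basis vectors share one long monomial $z$, using $\sum_i[y_i,z]=[\sum_iy_i,z]$. The main point (Lemma~\ref{lem:essential}) is that only $O(d^{2/3})$ long monomials are needed. Outside a sparse set of degrees, the Jacobi identity forces each indispensable $z$ to account for about $d^{1/3}$ dimensions of its own. The final balance between long and short factors is in the spirit of the Paterson--Stockmeyer method for evaluating polynomials \cite{PatSto}.

\subsubsection{Optimal diameter in bounded rank}

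The \emph{centroid} of a nonabelian finite simple Lie algebra $\g$ is the finite field of all additive maps $\g\to\g$ that commute with $\ad\g$. We call the dimension of $\g$ over this field its \emph{absolute dimension}. For example, $\mathfrak{sl}_2(\F_q)$ has absolute dimension $3$ for every odd prime power $q$.

\begin{theorem}\label{thm:bounded}
For every $\Delta$ there is a constant $C_\Delta$ with the following property. Let $\g$ be a nonabelian finite simple Lie algebra over $\F_p$ of absolute dimension $\Delta$. Then every generating set $A$ of $\g$ satisfies
\[
\diam(\g,A)\le C_\Delta\log\abs{\g}.
\]
\end{theorem}

By \eqref{eq:lower}, this determines the order of magnitude of the diameter for every generating set of bounded size. Split and non-split forms are treated alike, no primes are excluded, and the centroid may have any degree over $\F_p$.

For the standard generators of $\mathfrak{sl}_2(\F_p)$, a line can be filled by repeated doubling and adding \cite[Section 2]{BJM}. With arbitrary generators, each doubling also multiplies by a scalar that we do not control. We remove its effect by performing $x\mapsto2x$ and $x\mapsto2x+1$ as \emph{projective} transformations of a plane in $\g$. A formula cannot reuse an intermediate value, so these transformations must be products of adjoint operators, rather than sums of such products. We construct them by a rank reduction related to Dona's descent to a line \cite{Dona}.

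\subsubsection{Random generation of the Witt algebra}

We also answer a question left open in \cite[Section 3]{BJM} about the $p$-dimensional Witt algebra $W(p)$.

\begin{proposition}\label{prop:witt}
There is an absolute constant $C$ such that, with probability tending to $1$ as $p\to\infty$, two independent uniformly random elements $X,Y$ generate $W(p)$ and satisfy $\diam(W(p),\{X,Y\})\le C\log\abs{W(p)}$.
\end{proposition}

We do not decide whether $D=1$ holds uniformly over all simple Lie algebras. The constant $C_\Delta$ comes from a compactness argument and is not made explicit.

\subsection{Reader's guide}

Section~\ref{sec:general} proves Theorem~\ref{thm:general}. The projective transformations are built in characteristic zero in Section~\ref{sec:zero}, and Section~\ref{sec:bounded} uses them to prove Theorem~\ref{thm:bounded}. Section~\ref{sec:witt} treats the Witt algebra.

\section{Diameters of finite perfect Lie algebras}\label{sec:general}

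In a Lie algebra over $\F_p$ generated by $A$, let $\cost(x)$ be the least $k$ with $x\in A^k$. The cost of a finite set is the largest cost of one of its elements. Both $x+y$ and $[x,y]$ cost at most $\cost(x)+\cost(y)$.

A \emph{monomial of degree $n$} is an expression $[a_1,[a_2,\dots,[a_{n-1},a_n]\dots]]$ with $a_i\in A$. For $n\ge2$, its negative is again a monomial. A \emph{product operator} is a composition $T=\ad y_1\cdots\ad y_r$ with $r\ge1$. We assign to it the cost $\sum_i\cost(y_i)$, so that $\cost(Tx)\le\cost(T)+\cost(x)$. Throughout the paper, $J=\lceil\log_2p\rceil$.

\subsection{Inserting scalars}

\begin{lemma}\label{lem:scalars}
If $w$ is a monomial of degree $n\ge J$, then $\cost(\F_pw)\le n+O(J\log(2J))$.
\end{lemma}

\begin{proof}
Let $t(m)$ be the largest cost of $\lambda u$, where $u$ is a monomial of degree $m$ and $0\le\lambda<2^m$ is an integer. Then $t(1)=1$. For $m\ge2$, put $i=\lfloor m/2\rfloor$ and $j=\lceil m/2\rceil$. Write $\lambda=\lambda_0+2^i\lambda_1$ with $0\le\lambda_0<2^i$ and $0\le\lambda_1<2^j$. Let $u_i$ and $u_j$ be the innermost submonomials of $u$ of degrees $i$ and $j$.

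We obtain $\lambda_0u$ from $\lambda_0u_i$ by $j$ brackets with generators. We obtain $2^i\lambda_1u$ from $\lambda_1u_j$ by $i$ brackets with doubled generators $a+a$. Hence $t(m)\le t(i)+t(j)+2m$, which gives $t(m)=O(m\log(2m))$. Apply this to the innermost submonomial of $w$ of degree $J$, and then perform the remaining $n-J$ brackets.
\end{proof}

\subsection{Sharing short brackets}

The next lemma is Horner's rule, combined with the familiar fact from Gr\"obner basis theory that standard monomials are closed under division. See \cite{KW} for that theory in enveloping algebras.

\begin{lemma}\label{lem:horner}
Let $T_1,\dots,T_r$ be product operators of cost at most $a$, and let $x_1,\dots,x_h$ be elements with $\cost(\F_px_i)\le b$. Let $N$ be the smallest $\F_p$-subspace that contains the $x_i$ and is invariant under the $T_j$. Let $R\subset N$ be an invariant subspace of finite codimension $n\ge1$. Suppose that the span of the operators induced by the $T_j$ on $N/R$ is closed under commutators. Then $N=U+R$, where $U$ is spanned by elements of the form $T_1^{\mu_1}\cdots T_r^{\mu_r}x_i$ and
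\[
\cost(U)\le(a+b)n.
\]
\end{lemma}

\begin{proof}
Write $T^\mu=T_1^{\mu_1}\cdots T_r^{\mu_r}$ and $\abs{\mu}=\sum_j\mu_j$, and let $1_j$ be the $j$th unit vector. On $N/R$, reordering factors shows that $T_jT^\mu-T^{\mu+1_j}$ is a combination of operators $T^\nu$ with $\abs{\nu}\le\abs{\mu}$. In particular, the vectors $T^\mu x_i$ span $N/R$.

Order the pairs $(\mu,i)$ first by $\abs{\mu}$, then lexicographically by $\mu$, and then by $i$. Let $\Sigma$ be the set of pairs for which $T^\mu x_i$ is not, modulo $R$, a combination of the vectors belonging to smaller pairs. Then $\Sigma$ indexes a basis of $N/R$. If $(\mu,i)\notin\Sigma$, then applying $T_j$ to the corresponding relation shows that $(\mu+1_j,i)\notin\Sigma$. Therefore the set $\mathcal T$ of exponents occurring in $\Sigma$ is closed under decreasing coordinates, and $\abs{\mathcal T}\le n$.

Make $\mathcal T$ a tree with root $0$ by declaring the parent of $\nu\ne0$ to be $\nu-1_j$, where $j$ is the last index with $\nu_j\neq0$. Then $T^\nu=T^{\nu-1_j}T_j$. Given coefficients $c_{\mu,i}\in\F_p$, define, starting from the leaves,
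\[
u_\mu=\sum_{i:\,(\mu,i)\in\Sigma}c_{\mu,i}x_i+\sum_{j:\,\mu+1_j\text{ is a child of }\mu}T_ju_{\mu+1_j}.
\]
This is a formula for $u_0=\sum_{\Sigma}c_{\mu,i}T^\mu x_i$. It uses one multiple of an $x_i$ for each element of $\Sigma$ and one operator for each edge of the tree.
\end{proof}

\subsection{Passing to a graded module}\label{sec:graded}

Let $\g$ and $A$ be as in Theorem~\ref{thm:general}. Let $F=\bigoplus_{n\ge1}F_n$ be the free Lie algebra over $\F_p$ on the set $A$. The space $F_n$ is spanned by the monomials of degree $n$. We measure costs in $F$ with respect to its free generators, so the natural map $\pi\colon F\to\g$ does not increase them.

The ideals $F_{\ge n}$ form the lower central series of $F$. As $\g$ is perfect, $\pi(F_{\ge J})=\g$. Put $\g_n=\pi(F_J+\dots+F_n)$, with $\g_n=0$ for $n<J$, and define
\[
V=\bigoplus_nV_n,\qquad V_n=\g_n/\g_{n-1}.
\]
This is a graded $F$-module of dimension $d$, and $\pi$ induces a surjection of graded modules $\sigma\colon F_{\ge J}\to V$. Products of subspaces will denote linear spans. Since $V_{n+1}=F_1V_n$ for $n\ge J$, we have $V_n=0$ unless $J\le n<J+d$. In particular, the monomials with degrees in $[J,J+d)$ span $\g$.

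If a graded subspace $U\subseteq F_{\ge J}$ satisfies $\sigma(U)=V$, then induction on $n$ gives $\g_n\subseteq\pi(U)$, and so $\diam(\g,A)\le\cost(U)$. Our task is to find such a subspace of small cost.

Fix a basis $z_1,\dots,z_d$ of $V$ consisting of images of monomials, listed in order of \emph{non-increasing} degree. For each basis vector $z$, fix a monomial $\hat z$ with $\sigma(\hat z)=z$. It costs at most $J+d$. Fix also an integer $s\ge2$ with $s^2\ge J$, and set
\[
k=s^2,\qquad B=k+J\log(2J),\qquad H=\sum_{2k\le j<3k}F_jV.
\]
By Lemma~\ref{lem:scalars}, the line through a monomial of degree between $J$ and $4k$ costs $O(B)$. We treat $V/H$ and $H$ separately.

\subsection{Covering the quotient}

\begin{proposition}\label{prop:quotient}
There is a graded subspace $U\subseteq F_{\ge J}$ with $\sigma(U)+H=V$ and
\[
\cost(U)=O\bigl(dB+d(d+J)/k\bigr).
\]
\end{proposition}

\begin{proof}
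Put $I=F_{\ge2k}$. We use Lemma~\ref{lem:horner} with the operators $\ad y$, where $y$ runs over the monomials of degree less than $2k$. On any module annihilated by $I$, they span the image of $F$, which is closed under commutators.

First take the $x_i$ to be the monomials of degree $J$, so that $N=F_{\ge J}$, and take $R=\sigma^{-1}(IV)$. We obtain a graded subspace $U_0$ of cost $O(dB)$ with $\sigma(U_0)+IV=V$.

To deal with $IV$, put $W_0=0$ and
\[
W_t=Iz_1+\dots+Iz_t,\qquad R_t=\{y\in I\mid yz_t\in W_{t-1}\}\qquad(1\le t\le d).
\]
By the ordering of the basis, $Fz_t$ lies in the span of $z_1,\dots,z_{t-1}$. Now consider the identity
\[
[x,y]z_t=x(yz_t)-y(xz_t).
\]
For $x\in F$ and $y\in I$, its last term lies in $W_{t-1}$. It follows that every $W_t$ is a submodule of $V$, and then that every $R_t$ is a graded ideal of $F$. If $x\in I$ as well, both terms on the right lie in $W_{t-1}$. Hence $[I,I]\subseteq R_t$. The numbers $d_t=\dim I/R_t=\dim W_t/W_{t-1}$ have sum at most $d$.

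Suppose that $d_t\le k$. The module $I/R_t$ is generated in degree $2k$, and $F$ is generated in degree $1$. So $I/R_t$ vanishes in degrees at least $3k$, and $W_t\subseteq H+W_{t-1}$.

Suppose instead that $d_t>k$. Apply Lemma~\ref{lem:horner} to the monomials of degree $2k$, with $N=I$ and $R=R_t$. This gives a graded subspace $U_t$ of cost $O(d_tB)$ with $I=U_t+R_t$. Therefore
\[
W_t=\sigma([U_t,\hat z_t])+W_{t-1},\qquad \cost([U_t,\hat z_t])\le O(d_tB)+J+d.
\]
At most $d/k$ indices are of this second kind. We can take $U$ to be the sum of $U_0$ and the corresponding spaces $[U_t,\hat z_t]$.
\end{proof}

\subsection{Sharing long brackets}

For a set $E$ of integers, write $V_E=\bigoplus_{n\in E}V_n$. The intervals $(g-s,g]$ with $g\in s\Z$ partition $\Z$, and $s\Z$ is a union of $s$ residue classes modulo $k$. Hence one of these classes, say $\mathcal G$, satisfies
\begin{equation}\label{eq:sparse}
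\sum_{g\in\mathcal G}\dim V_{(g-s,g]}\le d/s.
\end{equation}

Fix $g\in\mathcal G$. Let $v_1,\dots,v_r$ be those of our basis vectors whose degrees lie in $(g-2k,g]$, still in order of non-increasing degree. For $n\in[g+k,g+2k)$, define a chain of subspaces of $V_n$ by
\[
P^n_t=\sum_{i\le t}F_{n-\deg v_i}\,v_i\qquad(0\le t\le r).
\]
The degrees $n-\deg v_i$ all lie in $[k,4k)$. If $2k\le j<3k$, then $n-j\in(g-2k,g)$, and so
\begin{equation}\label{eq:HinP}
H\cap V_n\subseteq P^n_r.
\end{equation}
Call $v_t$ \emph{essential for $g$} if $P^n_t\ne P^n_{t-1}$ for some $n\in[g+k,g+2k)$.

\begin{lemma}\label{lem:essential}
At most $s^{-1}\dim V_{[g,g+2k)}$ of the vectors essential for $g$ have degree at most $g-s$.
\end{lemma}

\begin{proof}
Let $v_\tau,\dots,v_r$ be the vectors in our list of degree at most $g-s$. For $m\in[g,g+2k)$, form a second chain that uses only these vectors:
\[
Q^m_t=\sum_{\tau\le i\le t}F_{m-\deg v_i}\,v_i\subseteq V_m\qquad(\tau-1\le t\le r).
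\]
Suppose that $t\ge\tau$ and $P^n_t\ne P^n_{t-1}$. We claim that
\begin{equation}\label{eq:jumps}
Q^m_t\ne Q^m_{t-1}\qquad\text{for every }m\in[n-s,n].
\end{equation}
These values of $m$ lie in $[g,g+2k)$ because $s\le k$.

Let $u$ be a word of length $n-m\le s$ in the generators. It acts on $V$, and it acts on $F$ through the adjoint representation. For $y\in F$, the Leibniz rule gives
\[
u(yv_i)=\sum(u'y)(u''v_i),
\]
where the sum runs over all ways of dividing $u$ into two complementary subsequences $u'$ and $u''$. For $\tau\le i\le t$, the vector $u''v_i$ has degree at most $g$. It is a combination of $v_1,\dots,v_{t-1}$ unless $i=t$ and $u''$ is empty. Consequently
\[
uQ^m_{t-1}\subseteq P^n_{t-1},\qquad\text{and}\qquad u(yv_t)\equiv(uy)v_t\pmod{P^n_{t-1}}\quad\text{for }y\in F_{m-\deg v_t}.
\]
If $Q^m_t=Q^m_{t-1}$, then these two facts give $(uy)v_t\in P^n_{t-1}$ for all such $u$ and $y$. Since $m-\deg v_t\ge1$, the elements $uy$ span $F_{n-\deg v_t}$. This forces $P^n_t=P^n_{t-1}$, a contradiction, and proves \eqref{eq:jumps}.

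Each essential $v_t$ with $t\ge\tau$ thus gives at least $s$ pairs $(m,t)$ with $Q^m_t\ne Q^m_{t-1}$. For a fixed $m$ there are at most $\dim V_m$ such pairs. Summing over $m$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:H}
There is a graded subspace $U'\subseteq F_{\ge J}$ with $H\subseteq\sigma(U')$ and
\[
\cost(U')=O\bigl(dB+d(d+J)/s\bigr).
\]
\end{proposition}

\begin{proof}
Each integer lies in two of the intervals $[g,g+2k)$ with $g\in\mathcal G$. By \eqref{eq:sparse} and Lemma~\ref{lem:essential}, there are therefore at most $3d/s$ pairs $(g,v)$ with $v$ essential for $g$.

Each integer $n$ lies in exactly one interval $[g+k,g+2k)$. Choose a basis of the corresponding space $P^n_r$ by going up the chain $P^n_t$, using vectors $yv_t$ with $y$ a monomial. Only essential $v_t$ occur. At most $d$ vectors are chosen over all $n$, and each line $\F_py$ costs $O(B)$.

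For each essential pair $(g,v)$, let $U_{g,v}$ be the span of the monomials $y$ chosen together with it. Put
\[
U'=\sum_{(g,v)}[U_{g,v},\hat v].
\]
Then $H\subseteq\sigma(U')$ by \eqref{eq:HinP}. The spaces $U_{g,v}$ have total cost $O(dB)$, and the monomials $\hat v$ have total cost at most $3d(d+J)/s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $s=\lceil d^{1/3}+J^{1/2}\rceil$, so that $B=O(d^{2/3}+J\log(2J))$. Propositions~\ref{prop:quotient} and~\ref{prop:H} give $\sigma(U+U')=V$. Hence
\[
\diam(\g,A)=O\bigl(dB+d(d+J)/s\bigr)=O\bigl(d^{5/3}+dJ\log(2J)\bigr).
\]
This is $O((dJ)^{5/3})$, and $dJ=O(\log\abs{\g})$.
\end{proof}

\section{Product operators in characteristic zero}\label{sec:zero}

This section constructs the two projective transformations. Costs play no role here. Note that scalar multiples of product operators are product operators.

\begin{proposition}\label{prop:plane}
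Let $\g$ be a finite-dimensional absolutely simple Lie algebra over a field $K$ of characteristic $0$. Then there are linearly independent $x_1,x_2\in\g$ and product operators $T_0,T_1$ of $\g$ such that
\[
T_\epsilon x_1=2x_1,\qquad T_\epsilon x_2=x_2+\epsilon x_1\qquad(\epsilon=0,1).
\]
\end{proposition}

We will need this for arbitrary forms, including those without nonzero nilpotent elements. We therefore use the algebraic closure only to verify open conditions.

\subsection{The closure of the product operators}

For a Cartan subalgebra $\h$ of a simple Lie algebra over an algebraically closed field, write $\m$ for the sum of the root spaces and $e_\alpha$ for the root vectors. We extend endomorphisms of $\m$ by zero on $\h$.

\begin{lemma}\label{lem:closure}
Let $\g$ be a finite-dimensional simple Lie algebra of rank at least $2$ over an algebraically closed field of characteristic $0$. Let $\overline S\subseteq\End(\g)$ be the Zariski closure of the semigroup of product operators.
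\begin{enumerate}
\item For every Cartan subalgebra $\h$, we have $\End(\m)\subseteq\overline S$.
\item Given finitely many subspaces of $\g$ of dimension at most $3$, some Cartan subalgebra meets each of them trivially.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set $\Gamma=\overline S\cap\GL(\m)$ is a closed subsemigroup of $\GL(\m)$, and it contains $\ad h$ for every regular $h\in\h$. A nonempty closed subsemigroup of an algebraic group is a subgroup. In particular, the projection $\rho$ onto $\m$ along $\h$ belongs to $\overline S$. For $y\in\g$, the operator $(\ad h|_\m)^{-1}\rho\,\ad(h+ty)\,\rho$ therefore lies in $\Gamma$ whenever it is invertible on $\m$. Differentiating at $t=0$ gives
\[
N(h,y):=(\ad h|_\m)^{-1}\rho\,(\ad y)\,\rho\in\Lie\Gamma.
\]

For $h'\in\h$, the operator $N(h,h')$ multiplies $e_\gamma$ by $\gamma(h')/\gamma(h)$. As $\gamma$ runs over the positive roots, these functions of $(h,h')$ are linearly independent, because they have poles along distinct hyperplanes. Hence $\Lie\Gamma$ contains every diagonal operator $e_\gamma\mapsto t_\gamma e_\gamma$ with $t_\gamma=t_{-\gamma}$.

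Let $E_{\alpha\beta}$ be the matrix unit sending $e_\beta$ to $e_\alpha$. Suppose that $\alpha$, $\beta$ and $\alpha-\beta$ are roots, so that $\alpha\ne\pm\beta$. The operator $N(h,e_{\alpha-\beta})$ is a combination of the $E_{\gamma'\gamma}$ with $\gamma'-\gamma=\alpha-\beta$, and $E_{\alpha\beta}$ occurs with a nonzero coefficient. Under commutation with the diagonal operators above, $E_{\gamma'\gamma}$ has weight $t_{\gamma'}-t_\gamma$. This equals $t_\alpha-t_\beta$ only if $\gamma'=\pm\alpha$ and $\gamma=\pm\beta$, which here forces $(\gamma',\gamma)=(\alpha,\beta)$. Taking the component of that weight, we get $E_{\alpha\beta}\in\Lie\Gamma$.

Join two roots when their difference is a root. This graph is connected. Indeed, in an irreducible subsystem of rank $2$, neighbouring roots form an acute angle and are joined, so the whole subsystem lies in one component. Applying this to the edges of the Dynkin diagram connects all simple roots and their negatives. Any other root forms an acute angle with one of these.

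It follows that $\Lie\Gamma$ contains $\mathfrak{sl}(\m)$. It also contains the identity $N(h,h)$. Thus $\Gamma=\GL(\m)$, and (1) follows by taking closures.

(2) We first check that $\ad x$ has rank at least $4$ for every $x\ne0$. Otherwise the closed invariant cone $\{x\mid\operatorname{rank}\ad x\le3\}$ is nonzero. By the Borel fixed point theorem, it then contains the highest root vector $e_\theta$. Since $\g$ has rank at least $2$, we can write $\theta=\alpha+\beta$ as a sum of two roots. But then $[e_\theta,\g]$ contains the four independent vectors $e_\theta,e_\alpha,e_\beta,[e_\theta,e_{-\theta}]$.

So if $\dim P\le3$, the elements that commute with some nonzero vector of $P$ form a set of dimension at most $2+(\dim\g-4)$. Choose a regular semisimple element outside the finitely many sets of this kind, and take its centralizer.
\end{proof}

\subsection{Descending to a plane}

\begin{proof}[Proof of Proposition~\ref{prop:plane}]
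Let $\kappa$ be the Killing form. Suppose first that $\dim\g>3$, so that Lemma~\ref{lem:closure} applies over $\overline K$. If a Zariski open condition holds for some tuple of elements of $\overline S$, then it holds for a tuple of product operators over $\overline K$. As $K$ is infinite, it then holds for a tuple of product operators over $K$.

Among the product operators of $\g$ of rank at least $2$, choose $T$ of least rank $r$. Suppose that $r\ge3$, and take independent $y_1,y_2,y_3$ in the image of $T$. By Lemma~\ref{lem:closure}, for a suitable Cartan subalgebra over $\overline K$, some element of $\overline S$ maps them to $e_\alpha,e_{-\alpha},e_\beta$, where $\alpha+\beta$ is a root. Hence there is a product operator $S$ over $K$ for which $[Sy_1,Sy_2]$ and $[Sy_1,Sy_3]$ are independent. Since $\ad(Sy_1)S$ annihilates $y_1$, the operator $\ad(Sy_1)ST$ has rank between $2$ and $r-1$. This is a contradiction. So $r=2$, and
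\[
Tz=\kappa(z,u_1)x_1+\kappa(z,u_2)x_2
\]
for two independent pairs $x_1,x_2$ and $u_1,u_2$ in $\g$.

Apply Lemma~\ref{lem:closure} to the two planes that these pairs span. For roots $\alpha,\beta$ whose difference is a root, there are elements of $\overline S$ mapping $(x_1,x_2)$ to $(e_\alpha,e_\beta)$ and $(u_1,u_2)$ to $(e_{-\alpha},e_{-\beta})$. The four brackets between these two pairs of root vectors are independent. We can therefore find product operators $S,S'$ over $K$ such that the four elements $[Sx_j,S'u_i]$ are independent.

The adjoint $S'^*$ of $S'$ with respect to $\kappa$ is again a product operator. For $y\in\g$ we have
\[
T\,S'^*\,(\ad y)\,S\,x_j=\sum_{i=1}^2\kappa\bigl(y,[Sx_j,S'u_i]\bigr)\,x_i.
\]
As $\kappa$ is nondegenerate, every endomorphism of $Kx_1+Kx_2$ arises from some $y$. This settles the case $\dim\g>3$.

Now let $\dim\g=3$. Then
\[
2[z,[z',x]]=\kappa(z,z')x-\kappa(z,x)z'
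\]
for all $z,z',x$, as one checks in $\mathfrak{sl}_2(\overline K)$. Choose $y$ with $\kappa(y,y)\ne0$. The orthogonal projection $\rho$ onto the plane $P=y^\perp$ is a scalar multiple of $(\ad y)^2$. For $u,u'\in P$ and $t\in K$, the product operator $2\rho\,\ad(y+u)\ad(ty+u')$ acts on $P$ by
\[
x\mapsto\bigl(t\kappa(y,y)+\kappa(u,u')\bigr)x-\kappa(u,x)u'.
\]
In this way we obtain every endomorphism of $P$ that differs from the identity by a map of rank one. For any basis $x_1,x_2$ of $P$, both of the required maps have this form.
\end{proof}

\section{Diameters in bounded rank}\label{sec:bounded}

Fix $\Delta$. In this section, implied constants depend only on $\Delta$.

Let $\g$ and $A$ be as in Theorem~\ref{thm:bounded}, and let $K$ be the centroid of $\g$. By the Jacobson density theorem, the ring generated by $\ad A$ is $\End_K(\g)$. Call a product of operators $\ad a$ with $a\in A$ a \emph{word}, and allow the empty word. We will use the following facts. Each holds because the relevant spans increase strictly with the length until they stabilize.
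\begin{enumerate}
\item[(a)] The words of length less than $\Delta^2$ span $\End_K(\g)$ over $K$.
\item[(b)] There is a $K$-basis $b_1,\dots,b_\Delta$ of $\g$ consisting of monomials of degrees between $2$ and $\Delta+1$.
\item[(c)] The nonempty products of at most $\Delta^2$ of the operators $\ad b_i$ span $\End_K(\g)$ over $K$.
\end{enumerate}

\subsection{Scalars from a central polynomial}

Put $m=\Delta^2$. We use the following theorem of Razmyslov \cite{Razmyslov}; see also \cite[Section 1.4]{Rowen}.

\begin{theorem}
There is a multilinear noncommutative polynomial $f(X_1,\dots,X_m;\mathbf Y)$ with integer coefficients, where $\mathbf Y$ is a finite tuple of further variables, with the following property. For every field $K$, the function defined by $f$ on $\Delta\times\Delta$ matrices over $K$ is alternating in $X_1,\dots,X_m$, takes only scalar values, and is not identically zero.
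\end{theorem}

We regard the values of $f$ as elements of $K$. By multilinearity, any spanning set of the matrix algebra contains elements $w_1,\dots,w_m$ and a tuple $\mathbf y$ with $c=f(w_1,\dots,w_m;\mathbf y)\ne0$. The $w_i$ then form a basis. Expanding a matrix $X$ in this basis gives
\begin{equation}\label{eq:cramer}
cX=\sum_{i=1}^mf(w_1,\dots,w_{i-1},X,w_{i+1},\dots,w_m;\mathbf y)\,w_i.
\end{equation}
This form of Cramer's rule is a standard device in the theory of polynomial identities.

\subsection{Filling a line over the prime field}

\begin{proposition}\label{prop:line}
There is a nonzero $v\in\g$ with $\cost(\F_pv)=O(J)$.
\end{proposition}

\begin{proof}
Suppose not. Then for every $n$ there is an example $(\g_n,A_n)$ of absolute dimension $\Delta$ and characteristic $p_n$ in which every $\F_{p_n}$-line costs more than $nJ_n$, where $J_n=\lceil\log_2p_n\rceil$. The line through a nonzero generator costs at most $p_n$, so $p_n\to\infty$. Let $G$ be the ultraproduct of the $\g_n$ along a nonprincipal ultrafilter. It is a Lie algebra of dimension $\Delta$ over the ultraproduct $L$ of the centroids, which is a field of characteristic $0$.

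Let $\Lambda\subseteq G$ consist of the elements represented by sequences $(x_n)$ for which $\cost(x_n)$ and $\cost(-x_n)$ are bounded. This is a Lie subring, and it spans $G$ over $L$ by (b). Let $M\subseteq\End_L(G)$ be the unital ring generated by $\ad\Lambda$. It preserves $\Lambda$, and it spans $\End_L(G)$ over $L$ by (c). In particular, $G$ is absolutely simple.

Let $Z\subseteq L$ be the ring of scalars that belong to $M$, and let $L_0$ be its field of fractions. Choosing $w_i$ and $\mathbf y$ in $M$, we see from \eqref{eq:cramer} that $M\subseteq L_0w_1+\dots+L_0w_m$. So elements of $M$ that are independent over $L_0$ remain independent over $L$. As $\ad$ is injective and $L$-linear, the same is true for elements of $\Lambda$. Hence the $L_0$-span of $\Lambda$ is an $L_0$-form of $G$. Each of its elements has a nonzero $Z$-multiple in $\Lambda$, because $Z\Lambda\subseteq\Lambda$.

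Apply Proposition~\ref{prop:plane} to this form. Multiply $x_1,x_2$ by a common denominator, and do the same for $T_0,T_1$. We obtain nonzero elements $x_1,x_2\in\Lambda$, a nonzero $z\in Z$, and products $T_0,T_1$ of operators from $\ad\Lambda$ such that
\[
T_\epsilon x_1=2zx_1,\qquad T_\epsilon x_2=z(x_2+\epsilon x_1)\qquad(\epsilon=0,1).
\]
By \L o\'s's theorem, these relations hold in $\g_n$ for infinitely many $n$, with $x_1\ne0$ and with $z$ a nonzero element of the centroid. Moreover, the costs of $\pm x_2,T_0,T_1$ are bounded by a constant $C$ independent of $n$.

Work in such a $\g_n$, and write $J=J_n$. Any $\lambda\in\F_{p_n}$ has a binary expansion $\lambda=\sum_{i<J}\epsilon_i2^i$. Then
\[
T_{\epsilon_0}T_{\epsilon_1}\cdots T_{\epsilon_{J-1}}x_2+T_0^J(-x_2)=z^J(x_2+\lambda x_1)-z^Jx_2=\lambda z^Jx_1.
\]
The line through $z^Jx_1$ therefore costs at most $2C(J+1)\le4CJ$. This is a contradiction when $n>4C$.
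\end{proof}

\subsection{Reaching the centroid}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Let $d=\dim_{\F_p}\g$. Let $t_1,\dots,t_r\in K$ be all the values of $f$ on words of length at most $\Delta^2$. We claim that the field $K'=\F_p[t_1,\dots,t_r]$ equals $K$. By (a), we may take $w_i$ and $\mathbf y$ in \eqref{eq:cramer} to be words of length less than $\Delta^2$. The $K'$-span of the $w_i$ then contains the identity and all the operators $(\ad a)w_i$ with $a\in A$. It therefore contains every word, and so it equals $\End_K(\g)$. Comparing cardinalities gives $K'=K$.

By (c), some nonempty product $T$ of at most $\Delta^2$ operators $\ad b_i$ has nonzero trace over $K$. Thus $T$ is not nilpotent. Each element $t_jb_i$ is a sum of $O(1)$ monomials of degree $O(1)$, since signs can be absorbed into $b_i$. Placing $t_j$ in the first factor of $T$, we see that
\[
T,\ t_1T,\ \dots,\ t_rT
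\]
are commuting product operators, each of cost $O(1)$.

Take $v$ from Proposition~\ref{prop:line}. The kernel of $T^\Delta$ is a proper $K$-subspace of $\g$. By (a), we may replace $v$ by its image under a word of bounded length and assume that $u=T^\Delta v\ne0$. Let $N$ be the smallest $\F_p$-subspace that contains $v$ and is invariant under the operators above. Lemma~\ref{lem:horner}, with $R=0$, gives $\cost(N)=O(dJ)$. This bound does not depend on $r$.

The operator $T$ is invertible on the finite space $T^\Delta\g$, so $T^nu=u$ for arbitrarily large $n$. Any $t\in K$ is a polynomial in the $t_j$ over $\F_p$. If $n$ is at least the degree of this polynomial, then $tT^n$ is a polynomial in $T,t_1T,\dots,t_rT$. For a suitable $n$ we get $tu=tT^nu\in N$. Hence $Ku\subseteq N$.

Finally, by (a), the algebra $\g$ is the sum of $\Delta$ images of $Ku$ under words of bounded length. Therefore $\diam(\g,A)=O(dJ)=O(\log\abs{\g})$.
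\end{proof}

\section{Diameters of the Witt algebra}\label{sec:witt}

The algebra $W(p)$ has basis $e_{-1},\dots,e_{p-2}$ and bracket $[e_i,e_j]=(j-i)e_{i+j}$, where basis vectors with indices out of range are zero. The \emph{order} of a nonzero element is the least index that occurs in it. Implied constants in this section are absolute.

\begin{proof}[Proof of Proposition~\ref{prop:witt}]
Let $p$ be large. With probability $1-1/p$, the element $X$ has order $-1$. Fix such an $X$. The operator $T=\ad X$ lowers every nonnegative order by exactly one, so $e_{p-2}$ is a cyclic vector for it. Thus $W(p)\cong\F_p[t]/(\chi)$ as an $\F_p[T]$-module, where $\deg\chi=p$.

Under this identification, $N=\F_p[T]Y$ has codimension $\deg\gcd(Y,\chi)$. Summing over the powers $\phi^j$ of monic irreducible polynomials that divide $\chi$, with $j\geq1$, we find that the expected codimension is
\[
\sum_{\phi^j\mid\chi}(\deg\phi)\,p^{-j\deg\phi}\le\frac{\deg\chi}{p}=1.
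\]
So with probability at least $1-1/J$, the codimension is at most $J$. Assume that this holds.

Consider the set of orders that occur in the subalgebra generated by $X$ and $Y$. It has at least $p-J\ge4$ elements and is closed under lowering, so it contains $-1,0,1,2$. For $2\le j\le p-3$, the bracket of elements of orders $1$ and $j$ has order $j+1$. Hence all orders occur, and $X,Y$ generate $W(p)$.

Expanding coefficients in binary, we can write any element of $T^JN$ as
\[
\sum_{i<J}(2^iT^J)\,P_i(T)Y,
\]
where the $P_i$ have degree less than $p$ and coefficients in $\{0,1\}$. By Horner's rule, $P_i(T)Y$ costs at most $2p$. The product operator $2^iT^J=(\ad 2X)^i(\ad X)^{J-i}$ costs at most $2J$. Therefore $\cost(T^JN)=O(pJ)$.

Since $\dim\ker T\le1$, the space $T^JN$ has codimension at most $2J$. By Section~\ref{sec:graded}, it has a complement spanned by at most $2J$ monomials with degrees in $[J,J+p)$. By Lemma~\ref{lem:scalars}, the line through each of them costs $O(p)$. In total, $\diam(W(p),\{X,Y\})=O(pJ)=O(\log\abs{W(p)})$.
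\end{proof}

\end{document}
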